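\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Patterns in dense subsets of thick compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a density theorem for patterns in sets of large Newhouse thickness. A compact set of thickness $\tau$ carries a probability measure for which every set of positive measure contains arithmetic progressions of length $\tau^c$. For middle Cantor sets one can take Hausdorff measure. Szemer\'edi's theorem also transfers quantitatively to these measures. No Fourier decay, randomness or arithmetic structure is assumed.
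\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

An interval has two properties that go well beyond containing every finite pattern. Each of its subsets of positive measure still contains every finite pattern, by Lebesgue's density theorem. Moreover, a subset of given density contains $k$-term progressions whose common difference is bounded below, by Szemer\'edi's theorem \cite{Sze}. This paper shows that thick Cantor sets have analogues of both properties.

For sets of measure zero, even the existence of one progression is delicate. Full Hausdorff dimension does not force it \cite{Kel}, and neither does full Fourier dimension \cite{Shm}. {\L}aba and Pramanik \cite{LP} obtained three-term progressions under quantitative assumptions on both. A different line of work uses the geometry of the gaps. Chaika \cite{Cha} and Broderick, Fishman and Simmons \cite{BFS} found long progressions in the middle-$\eps$ Cantor set $M_\eps$. Yavicoli \cite{Yav} then proved that any compact set of large Newhouse thickness $\tau$ contains homothetic copies of all sets with at most $c\tau/\log\tau$ points. See \cite{STY} for recent results on the common differences that occur. These arguments need the whole Cantor set: deleting a countable dense subset destroys its thickness, and they give no control on how the patterns found are distributed in it.

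In the integers, the corresponding density statements are the relative Szemer\'edi theorems \cite{GT,CFZ}, in which the ambient sparse set is assumed to be pseudorandom. The known fractal versions have similar hypotheses. Carnovale found three-term progressions in sets of positive measure for measures with suitable Fourier decay \cite{Car1}, and longer progressions under higher-order decay \cite{Car2}. The closest result to ours is due to Shmerkin and Suomala \cite{SS}. They proved that, almost surely, every set of positive natural measure in a fractal percolation on the line of dimension greater than $1-1/(k-1)$ contains all $k$-point patterns. There are also elementary cases, such as Cantor sets in an integer base whose digits already contain the pattern. None of this covers $M_\eps$ for general small $\eps$, let alone an arbitrary thick set. For instance, the Fourier transform of the natural measure on $M_\eps$ does not tend to zero when $2/(1-\eps)>2$ is a Pisot number, and this happens for arbitrarily small $\eps$.

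We show that thickness can take the place of pseudorandomness.

\subsection{Statement of main results}

Let $C\subset\R$ be compact with at least two points, and let $I_0$ be its convex hull. The \emph{gaps} of $C$ are the components of $I_0\setminus C$. The \emph{thickness} $\tau(C)$ is the supremum of the numbers $\tau\ge0$ such that
\begin{equation}\label{thick}
\dist(G,G')\ge\tau\min\{|G|,|G'|\}\quad\text{and}\quad \dist(G,\partial I_0)\ge\tau|G|
\end{equation}
for all gaps $G$ and $G'\ne G$. This is equivalent to the usual definition by bridges \cite{PT,Yav}. For example, $\tau(M_\eps)=(1-\eps)/(2\eps)$.

A \emph{homothetic copy} of a finite set $B\subset\R$ is a set $x+tB$ with $t>0$. The \emph{spread} of $B$ is its diameter divided by the least distance between two of its points. A $k$-term progression has spread $k-1$.

\begin{theorem}\label{thm:thick}
There are absolute constants $c,\tau_0>0$ with the following property. If $\tau(C)\ge\tau\ge\tau_0$, then $C$ is the support of a probability measure $\mu$ such that every Borel set $A$ with $\mu(A)>0$ contains a homothetic copy of every finite set of spread at most $\tau^c$. In particular, $A$ contains an arithmetic progression with at least $\tau^c$ terms.

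For $C=M_\eps$, one can take $\mu$ to be the normalized Hausdorff measure on $C$.
\end{theorem}

Here are some comments on the statement.
\begin{enumerate}
\item In any partition of $C$ into countably many Borel sets, one part contains all these patterns. Likewise, any property that holds $\mu$-almost everywhere can be imposed on all points of the pattern at once.
\item A power of $\tau$ is the correct type of bound, since $M_\eps$ contains no progression with more than $1/\eps+1$ terms \cite[Theorem 2.1]{BFS}.
\item The theorem does not contain Yavicoli's. Our exponent $c$ is small, and we bound the spread of the pattern where she bounds only its cardinality. We do not know whether either loss is necessary.
\end{enumerate}

All that we use about $\mu$ is the following local condition.

\begin{definition}
A \emph{tree} on a compact interval $I_0$ is a family of intervals generated from $I_0$ by giving each member $[a,b]$ two \emph{children} $[a,a']$ and $[b',b]$, where $a'\le b'$ and both children have length at least $(b-a)/8$.

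A finite Borel measure $\mu$ on $I_0$ without atoms is \emph{$\eta$-flat} if there is a tree such that, for each of its members $I$, the mass $\mu(I)$ is positive, equals the sum of the masses of the two children, and
\[
\left|\frac{\mu(J)}{\mu(I)}-\frac{|J|}{|I|}\right|\le\eta\quad\text{for all intervals }J\subset I.
\]
\end{definition}

Flatness is preserved by affine maps and by restriction to a member of the tree. We will see that every set of thickness at least $\tau\ge4$ is the support of a $32/\tau$-flat measure.

Let $r_k(N)$ be the largest size of a subset of $\{1,\dots,N\}$ without $k$-term progressions. Szemer\'edi's theorem states that $r_k(N)/N\to0$.

\begin{theorem}\label{thm:density}
There is an absolute constant $K$ such that the following holds. Let $N\ge2$ be an integer, let $\mu$ be an $N^{-K}$-flat probability measure on $[0,1]$, and let $A$ be a Borel set.
\begin{enumerate}
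\item[(a)] If $\mu(A)>0$, then $A$ contains a homothetic copy of every finite set of spread at most $N$.
\item[(b)] If $\mu(A)>(r_k(N)+1)/N$, then $A$ contains a $k$-term progression with common difference at least $1/(10N^2)$.
\end{enumerate}
\end{theorem}

Both parts follow from the existence of a random copy of the pattern in which every point is distributed almost exactly according to $\mu$.

\begin{theorem}\label{thm:coupling}
Let $N$ and $\mu$ be as in Theorem \ref{thm:density}, and let $B\subset[0,1]$ be a nonempty $1/N$-separated set. There is a random pair $(x,t)$, with $\frac1{10N}\le t\le\frac1{5N}$, such that
\[
\mathbb P(x+tb\in A)\le(1+1/N)\,\mu(A)
\]
for all $b\in B$ and all Borel sets $A\subset\R$.
\end{theorem}

This is in turn a statement about planar measures with prescribed singular projections. In its general form, the measures in different directions may be unrelated.

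\begin{theorem}\label{thm:proj}
There is an absolute constant $K_0$ such that the following holds. Let $2\le k\le N$, let $e_1,\dots,e_k\in\R^2$ be unit vectors with $|\det(e_i,e_j)|\ge1/N$ for $i\ne j$, and put $\pi_j(z)=z\cdot e_j$. Let $\mu_j$ be an $N^{-K_0}$-flat measure on an interval $I_j$, with $\mu_j(I_j)=|I_j|\le1$. Suppose that $Q=\bigcap_j\pi_j^{-1}(I_j)$ contains a disc of radius $1/N$, and let $L_j(y)$ be the length of $Q\cap\pi_j^{-1}(y)$.

Then there is a positive measure $\nu$ on $Q$ such that
\[
\nu(Q)\ge(1-1/N)|Q|\qquad\text{and}\qquad \pi_j\nu\le(1+1/N)\,L_j\,\mu_j\quad(1\le j\le k).
\]
\end{theorem}

The difficulty is that a relative error in a projection, however small, can produce a singular measure if it is repeated at every scale. We therefore pass from one scale to the next with no error at all. By duality, this is possible because a sum $\sum_jp_j\circ\pi_j$ cannot concentrate on the small part of the plane that we must discard.

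\section{Examples, remarks and generalizations}

Flatness can be checked one generation at a time.

\begin{lemma}\label{lem:local}
Let $\mu$ be a finite measure without atoms, and suppose that each member $I$ of a tree has positive mass, equal to the sum of the masses of its children. If $\bigl|\mu(I')/\mu(I)-|I'|/|I|\bigr|\le\eps$ whenever $I'$ is a child of $I$, then $\mu$ is $16\eps$-flat.
\end{lemma}

\begin{proof}
Let $D$ be the supremum of $\bigl|\mu(J)/\mu(I)-|J|/|I|\bigr|$ over members $I$ and intervals $J\subset I$ that share an endpoint with $I$. If $J$ lies in a child of $I$, this quantity is at most $\eps+\frac78D$. The same holds if $I\setminus J$ lies in a child. Otherwise $J$ ends between the children, and the quantity is at most $\eps$. Hence $D\le8\eps$. A general interval is a difference of two such intervals.
\end{proof}

\begin{example}\label{ex:middle}
The normalized Hausdorff measure on $M_\eps$ divides mass equally between children of relative length $(1-\eps)/2$. It is therefore $8\eps$-flat. Similarly, a measure on $[0,1]$ whose masses on adjacent intervals of equal length differ by a factor of at most $1+\eps$ is $4\eps$-flat for the dyadic tree.
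\end{example}

\begin{example}
Remove the middle proportion $\eps_m$ of each interval at stage $m$, where $\eps_m\to0$ and $\sum\eps_m=\infty$. The limit set has Lebesgue measure zero. Its natural measure $\mu$ is as flat as we please on the construction intervals of a late enough stage, and on one of these a given set $A$ has relative measure at least $\mu(A)$. By Theorem \ref{thm:density}, every Borel set of positive $\mu$-measure contains homothetic copies of \emph{all} finite sets. Also, for all $k$ and $\alpha>0$, every Borel set of measure at least $\alpha$ contains a $k$-term progression with common difference at least $c(\mu,k,\alpha)>0$.
\end{example}

We next treat arbitrary thick sets.

\begin{proposition}\label{prop:thick}
If $\tau(C)\ge\tau\ge4$, then $C$ is the support of a $32/\tau$-flat probability measure on its convex hull.
\end{proposition}

\begin{proof}
Call an interval $I$ with endpoints in $C$ \emph{good} if $\dist(G,\partial I)\ge\tau|G|/4$ for all gaps $G\subset I$. Such gaps have length at most $2|I|/\tau$. The convex hull is good. We split a good interval $I$, with midpoint $y$, into two good children.

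If no gap $G\subset I$ satisfies $\dist(y,G)\le\tau|G|/2$, cut $I$ at $y$. Otherwise remove the longest such gap $G$. Let $G'\subset I$ be another gap. If $|G'|\le|G|$, then $\dist(G,G')\ge\tau|G'|$. If $|G'|>|G|$, then $\dist(G,G')\ge\tau|G|$, and so
\[
\tfrac12\tau|G'|<\dist(y,G')\le\tfrac34\tau|G|+\dist(G,G')\le2\dist(G,G').
\]
Thus both children are good. The length $l$ of a child satisfies $l\ge\tau|G|/4$ and $l\ge|I|/2-\frac34\tau|G|$, whence $l\ge|I|/8$.

We obtain a tree whose generations decrease to $C$. Divide mass between children in proportion to their lengths, and apply Lemma \ref{lem:local} with $\eps=2/\tau$.
\end{proof}

\begin{example}
Let $C$ be self-similar with convex hull $[0,1]$, disjoint first-level intervals, contraction ratios at least $r$, and large thickness $\tau$. If $\omega=\log(\tau/r)/\tau$ is small, the normalized Hausdorff measure $\mu$ on $C$ is $O(\omega)$-flat for the tree just constructed.

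To see this, recall that $s=\dim_{\rm H}C\ge\log2/\log(2+1/\tau)$ \cite[p.~77]{PT}, so $1-s=O(1/\tau)$. Given a good interval $I$, consider the maximal cylinder intervals $Z$ of length at most $|I|/\tau$. They have length at least $r|I|/\tau$, so $\mu(Z)=|Z|^s=|I|^{s-1}|Z|(1+O(\omega))$. They cover $I$ except for $O(\tau/r)$ gaps. Those shorter than $r|I|/\tau^2$ have total length $O(|I|/\tau)$. The others fall into $O(\log(\tau/r))$ dyadic classes, each of total length $O(|I|/\tau)$ by \eqref{thick}. Hence $\mu(J)=|I|^{s-1}(|J|+O(\omega|I|))$ for every interval $J\subset I$.
\end{example}

The lower bound on the common difference lets us return to the integers. Let $E_m$ be the $m$-th stage in the construction of $M_\eps$.

\begin{corollary}
Given $k\ge3$ and $\alpha>0$, there are $\eps_0,M_0>0$ as follows. Let $\eps\le\eps_0$ and $M\ge M_0$, and suppose that the components of $ME_m$ have length at least $1$. Then every subset of $S=\Z\cap ME_m$ with at least $\alpha|S|$ elements contains a $k$-term progression.
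\end{corollary}

For the largest permitted $m$, the size of $S$ is comparable to $M^{\dim_{\rm H}M_\eps}$, so $S$ is polynomially sparse.

\begin{proof}
Choose $N$ with $(r_k(N)+1)/N<\alpha/10$, and put $\eps_0=N^{-K}/8$ and $M_0=10N^2$. Normalized Lebesgue measure on $E_m$ is $8\eps$-flat. If $A$ is the given subset, this measure gives mass at least $\alpha/10$ to $M^{-1}(A+[-\frac15,\frac15])$. So $A+[-\frac15,\frac15]$ contains a $k$-term progression with difference at least $1$. The nearest integers to its terms are distinct points of $A$. Their second differences are integers of size at most $4/5$, and therefore vanish.
\end{proof}

Using different measures in Theorem \ref{thm:proj} gives a measure-theoretic counterpart of Newhouse's Gap Lemma. Note that there are no exceptional values of $\lambda$.

\begin{corollary}
Let $\mu_1,\mu_2$ be $32^{-K_0}$-flat, and let $A_i$ be Borel sets with $\mu_i(A_i)>0$. Then $A_1+\lambda A_2$ has positive Lebesgue measure for every $\lambda\ne0$.
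\end{corollary}

\begin{proof}
We may assume that $\lambda=1$ and that the $A_i$ are compact. By martingale convergence, for small $r$ there are tree intervals $I_i$ of length in $(r/8,r]$ with $\mu_i(I_i\setminus A_i)<\mu_i(I_i)/10$. Rescale so that $r=1/2$. Apply Theorem \ref{thm:proj} with $N=32$ to the two coordinate projections and to $\pi_3(x,y)=(x+y)/\sqrt2$, taking Lebesgue measure on $\pi_3(I_1\times I_2)$ as the third measure. Then $\nu(A_1\times A_2)>0$ and $\pi_3\nu$ is absolutely continuous.
\end{proof}

\section{Tiles and their shadows}\label{sec:tiles}

Fix the directions and the measures of Theorem \ref{thm:proj}, together with a tree for each measure. For a sufficiently large absolute constant $L$, put
\[
\theta=N^{-L},\quad\kappa=\theta^L,\quad\rho=\kappa^L,\quad\delta=\rho^L,\quad\sigma=\delta^L,\quad\eta=\sigma^L.
\]
We take $K_0=L^6$, so that the measures are $\eta$-flat. Constants in $O(\cdot)$ are absolute and independent of $L$. From now on, \emph{polynomial} means real polynomial of degree less than $k$. For an integrable function $f$ on the plane, $\pi_jf$ is the density of the projection of $f\,dz$.

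In the orthonormal coordinates $y=z\cdot e_j$, $u=z\cdot e_j^\perp$, every other projection has the form
\begin{equation}\label{angles}
\pi_i=\alpha y+\beta u,\qquad|\beta|\ge1/N,\quad|\alpha|\le1-1/(2N^2).
\end{equation}
Also, a set on which $\pi_1$ and $\pi_2$ vary by at most $R$ has diameter at most $2NR$.

For a finite signed measure or an integrable function $m$, let $\Pi_Jm$ be the polynomial that has the same moments of order less than $k$ as $m$ on the interval $J$.

\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item[(a)] If $q$ is a polynomial on a convex body $\Omega\subset\R^d$, with $d\in\{1,2\}$, then $\sup_\Omega|q|\le2(4k^2)^d|\Omega|^{-1}\int_\Omega|q|$.
\item[(b)] If $|\int_Jr\,dm|\le M\sup_J|r|$ for all polynomials $r$, then $\sup_J|\Pi_Jm|\le16k^2M/|J|$.
\item[(c)] Let $I$ belong to the tree of an $\eta$-flat measure $\mu$, normalized so that $\mu(I)=|I|$. For every interval $J\subset I$ and polynomial $w$,
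\[
\sup_J|\Pi_J(w\mu)-w|\le64k^3\eta\,\frac{|I|}{|J|}\sup_J|w|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Markov's inequality says that a polynomial $g$ satisfies $|g'|\le2k^2\sup|g|$ on $[0,1]$. Apply it along the segments that start at a maximum point of $|q|$. We find that $|q|\ge\frac12\sup|q|$ on a homothetic copy of $\Omega$ of ratio $1/(4k^2)$. This gives (a). It also gives (b), on taking $r=\Pi_Jm$. For (c), integration by parts and flatness yield $|\int_Jrw\,(d\mu-dy)|\le4k\eta|I|\sup_J|rw|$, and we apply (b).
\end{proof}

Let $I$ belong to one of the trees and let $0<r<|I|$. The \emph{$r$-pieces} of $I$ are the maximal members of the tree inside $I$ of length at most $r$. They have length greater than $r/8$ and carry all the mass of $I$. Their left endpoints cut $I$ into intervals that we call the \emph{$r$-cells}. Each $r$-cell is an $r$-piece followed by a possibly empty interval of mass zero, whose length is at most $\eta|I|$ by flatness. Decreasing $r$ refines both the pieces and the cells. Common endpoints of cells play no role.

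\begin{definition}
A \emph{frame} of scale $R$ is a choice, for each $j$, of a member $I_j$ of the $j$-th tree with $\kappa R\le|I_j|\le R$. Its \emph{cells} are the $\rho R$-cells of the $I_j$; their lengths lie between $\rho R/8$ and $2\rho R$.

A polygon $P=\bigcap_j\pi_j^{-1}(K_j)$ is \emph{admissible} for the frame if each $K_j\subset I_j$ is a union of consecutive cells, and the length $\ell_j(y)$ of the chord $P\cap\pi_j^{-1}(y)$ is at least $\kappa^2R$ for all $y\in K_j$.

A \emph{tile} of scale $R$ consists of a frame, an admissible polygon $P$, and a measurable function $f$, zero outside $P$, such that $|f-c|\le\theta c$ on $P$ for some constant $c>0$.
\end{definition}

By \eqref{angles}, the $u$-coordinates of the ends of a chord are $N$-Lipschitz functions of $y\in K_j$. For an interval $J\subset K_j$ write $\ell_J=\max_J\ell_j$. It follows that
\begin{equation}\label{rect}
\text{if $|J|\le6\rho R$, then $P$ contains a rectangle $J\times S$ with $|S|\ge(1-\theta)\ell_J$.}
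\end{equation}

Consider a tile, normalize $\mu_j(I_j)=|I_j|$, and let $J\subset K_j$ be a cell. By Lemma \ref{lem:poly}(c), the map $w\mapsto\Pi_J(w\mu_j)$ is within $\sigma$ of the identity for the supremum norm on $J$. So there is a unique polynomial $w_J$ with
\[
\Pi_J(w_J\mu_j)=\Pi_J(\pi_jf).
\]
By \eqref{rect} we have $|\pi_jf-c\ell_J|\le2\theta c\ell_J$ on $J$. Lemma \ref{lem:poly}(b) now gives
\begin{equation}\label{weight}
w_J=(1+O(k^2\theta))\,c\,\ell_J\quad\text{on }J.
\end{equation}

\begin{definition}
The \emph{$j$-th shadow} of the tile is the measure $S_j(f)=\sum_{J\subset K_j}w_J\,\mu_j|_J$.
\end{definition}

The shadow is positive, has the same mass as $\pi_jf$ on each cell, and does not depend on the normalization of $\mu_j$. Admissible polygons are obtained by cutting off corners.

\begin{lemma}\label{lem:trim}
Given a frame of scale $R$, let $Q=\bigcap_j\pi_j^{-1}(I_j)$, and let $Q'$ be the union of the closed discs of radius $\kappa R$ contained in $Q$. If $Q'\ne\emptyset$, there is an admissible polygon $P$ with $Q'\subset P\subset Q$.
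\end{lemma}

\begin{proof}
Take $R=1$. Let $K_j$ be the smallest union of consecutive cells that contains $\pi_j(Q')$. The inclusions are clear. Let $y$ be the right endpoint of $K_j$. Some disc of radius $\kappa$ in $Q$ has a center $o$ with $\kappa\le y-\pi_j(o)\le\kappa+2\rho$. Put $z=o+(y-\pi_j(o))e_j+ue_j^\perp$ with $|u|\le\kappa^2$. For $i\ne j$, \eqref{angles} gives
\[
|\pi_i(z-o)|\le\kappa\bigl(1-1/(2N^2)\bigr)+2\rho+\kappa^2\le\kappa,
\]
so $\pi_i(z)\in K_i$. Hence $\ell_j(y)\ge\kappa^2$. The same holds at the left endpoint, and by convexity in between.
\end{proof}

The main step is that a tile can be replaced by smaller tiles without any change in its shadows.

\begin{proposition}\label{prop:refine}
For every tile $f$ of scale $R$, with polygon $P$, there are finitely many tiles $g_1,\dots,g_n$ of scale $\sigma R$, supported in $P$, such that
\[
S_j(f)=S_j(g_1)+\dots+S_j(g_n)\qquad(1\le j\le k).
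\]
\end{proposition}

The proof is given in Appendix \ref{app}.

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{thm:proj}}

The intervals $I_j$ form a frame of scale $1$. Let $P$ be given by Lemma \ref{lem:trim}, and let $f=\mathbf 1_P$. If $o$ is the center of a disc of radius $1/N$ in $Q$, then $o+(1-\kappa N)(Q-o)\subset Q'$ by convexity. Thus $|P|\ge(1-1/N)|Q|$. By \eqref{rect} and \eqref{weight}, $S_j(f)\le(1+1/N)L_j\mu_j$.

After $m$ rounds of Proposition \ref{prop:refine} we have finitely many tiles of scale $\sigma^m$ whose $j$-th shadows add up to $S_j(f)$. Their sum is the density of a positive measure $\nu_m$ on $P$ of mass $|P|$. The projection and the shadow of each tile have equal masses on cells of length at most $2\rho\sigma^m$. So for every Lipschitz function $\varphi$,
\[
\Bigl|\int\varphi\,d(\pi_j\nu_m)-\int\varphi\,dS_j(f)\Bigr|\le2\rho\sigma^m\Lip(\varphi)\,|P|.
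\]
Any weak limit point $\nu$ of $(\nu_m)$ therefore has mass $|P|$ and satisfies $\pi_j\nu=S_j(f)$ for all $j$. \qed

\subsection{Proof of Theorem \ref{thm:coupling}}

Put $K=8K_0$, $N'=100N\le N^8$ and $t_0=1/(10N)$. We apply Theorem \ref{thm:proj} in the $(x,t)$-plane, with $N'$ in place of $N$. For $b\in B$, let $\lambda_b=\sqrt{1+b^2}$. We use the direction $(1,b)/\lambda_b$ and the image of $\mu/\lambda_b$ under $y\mapsto y/\lambda_b$. We add the direction $(0,1)$ with Lebesgue measure on $[t_0,2t_0]$.

There are at most $N+2$ directions, and their determinants have size at least $1/(2N)$. The polygon $Q$ contains $[0,1-2t_0]\times[t_0,2t_0]$, and hence a disc of radius $1/N'$. Its chords on the lines $x+bt=\text{const}$ have length at most $t_0\lambda_b$. Therefore
\[
\frac{\nu\{(x,t):x+tb\in A\}}{\nu(Q)}\le\frac{(1+1/N')\,t_0\,\mu(A)}{(1-1/N')(1-2t_0)\,t_0}\le(1+1/N)\,\mu(A).
\]
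We let $(x,t)$ have law $\nu/\nu(Q)$. \qed

\subsection{Proof of Theorems \ref{thm:density} and \ref{thm:thick}}

Suppose that $\mu(A)>0$. By martingale convergence, some tree interval $I$ satisfies $\mu(I\setminus A)<\mu(I)/(2N+2)$. After restricting and rescaling we may assume that $I=[0,1]$. A set of spread at most $N$ has a $1/N$-separated homothetic copy $B\subset[0,1]$, and $|B|\le N+1$. By Theorem \ref{thm:coupling},
\[
\mathbb P(x+tB\not\subset A)\le2(N+1)\,\mu(\R\setminus A)<1.
\]
This proves Theorem \ref{thm:density}(a).

For (b) we average as in Varnavides \cite{Var}. Take $B=\{0,\frac1N,\dots,\frac{N-1}N\}$. Theorem \ref{thm:coupling}, applied to $\R\setminus A$, shows that each point of $x+tB$ lies in $A$ with probability at least $\mu(A)-1/N$. So the expected size of $A\cap(x+tB)$ exceeds $r_k(N)$. For some $(x,t)$ this set contains a $k$-term progression, whose difference is at least $t/N\ge1/(10N^2)$.

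Finally, put $c=1/(2K)$ and $N=\lceil\tau^c\rceil$. For large $\tau$ we have $32/\tau\le N^{-K}$. Theorem \ref{thm:thick} follows from (a), Proposition \ref{prop:thick} and Example \ref{ex:middle}. \qed

\appendix
\section{Proof of Proposition \ref{prop:refine}}\label{app}

We normalize so that $R=1$, $|f-1|\le\theta$ on $P$, and $\mu_j(I_j)=|I_j|$. Put $\gamma=\theta^4$.

Two classical ideas enter the proof. One is that measures with given marginals can be found by duality \cite{Str}. The other is that differentiating along the fibers of a projection makes a function invisible to that projection, a standard device in tomography and in the theory of ridge functions \cite{Nat,Pin}.

\subsection{The new polygons}

Call the $\sigma$-pieces of $I_j$ that lie in $K_j$ \emph{blocks}, and call the $\rho\sigma$-cells of $I_j$ that lie in $K_j$ \emph{fine cells}. The word \emph{cell} alone still means $\rho$-cell. Each block and each fine cell lies in one cell. Each fine cell $J'$ consists of an interval $J''$ lying in a single block, followed by a null interval of length at most $\eta$ outside the blocks.

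A choice of one block $W_j$ for each $j$ is a frame of scale $\sigma$, and its cells are the intervals $J''$ lying in the $W_j$. Apply Lemma \ref{lem:trim} to each such frame for which $\bigcap_j\pi_j^{-1}(W_j)$ contains a disc of radius $\kappa\sigma$. We get admissible polygons $P_1,\dots,P_n\subset P$ with disjoint interiors. Let $U$ be their union.

\begin{lemma}\label{lem:thin}
If $y$ lies in a block of $K_j$, the chord $P\cap\pi_j^{-1}(y)$ can be divided into segments of length at most $\sigma$, on each of which $P\setminus U$ has relative length at most $\gamma$.
\end{lemma}

\begin{proof}
Let $Y_i$ be the set of endpoints of blocks of $K_i$. Suppose that $z$ lies on the chord and that $\dist(\pi_i(z),Y_i)>2\kappa\sigma$ for all $i\ne j$. As $\eta<\kappa\sigma$, each $\pi_i(z)$ lies in a block $W_i$. Choose a disc of radius $\kappa\sigma$ that contains $z$ and projects under $\pi_j$ into the block containing $y$. It projects into $W_i$ under each other $\pi_i$. So $z\in U$.

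The chord has length at least $\kappa^2$, so we can divide it into segments of length between $\sigma/2$ and $\sigma$. An interval of length $2\sigma$ contains $O(1)$ points of $Y_i$. By \eqref{angles}, the exceptional points occupy a proportion $O(kN\kappa)\le\gamma$ of each segment.
\end{proof}

\subsection{Changing one projection}

\begin{lemma}\label{lem:tube}
Let $J\subset K_j$ be an interval of length at most $6\rho$, and let $h$ be a bounded measurable function supported on $J$ with $\Pi_Jh=0$. There is a function $Eh$, supported in $P\cap\pi_j^{-1}(J)$, such that
\[
\pi_j(Eh)=h,\qquad\pi_i(Eh)=0\ \ (i\ne j),\qquad\|Eh\|_\infty\le8\|h\|_\infty/\ell_J.
\]
If $h$ is Lipschitz on $J$, then $Eh$ is Lipschitz on $\pi_j^{-1}(J)$ with constant at most $(\|h\|_\infty+\Lip h)/\rho$.
\end{lemma}

\begin{proof}
Take $J\times S$ from \eqref{rect}, and put $s=|S|\ge\ell_J/2\ge\kappa^2/2$. Let $\psi$ be the convolution of a uniform probability density of width $s/2$ with $k+1$ uniform probability densities of width $s/(2k+2)$, positioned so that its support is $S$. Then
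\[
\|\psi^{(r)}\|_\infty\le(2/s)(8N/s)^r\qquad(0\le r\le k+1).
\]
Let $h_0=h$, and let $h_r$ be the primitive of $h_{r-1}$ that vanishes to the left of $J$. The moment conditions imply that $h_r$ is supported on $J$ for $r<k$. Also $|h_r|\le(6\rho)^r\|h\|_\infty$.

For $i\ne j$, differentiation along the fibers of $\pi_i$ is given by $\partial_y+c_i\partial_u$, with $|c_i|\le N$. Define
\[
Eh=\prod_{i\ne j}(\partial_y+c_i\partial_u)\bigl[h_{k-1}(y)\psi(u)\bigr]=\sum_{r=0}^{k-1}a_r\,h_r(y)\,\psi^{(r)}(u),
\]
where $a_0=1$ and $|a_r|\le N^{2r}$. Integrating in $u$ gives $\pi_j(Eh)=h$. For $i\ne j$, the function $Eh$ is the distributional derivative of a compactly supported function along the fibers of $\pi_i$, so $\pi_i(Eh)=0$.

The $r$-th term is at most $(2/s)(48N^3\rho/s)^r\|h\|_\infty$, and $48N^3\rho/s\le1/2$. This proves the supremum bound. Differentiating the sum gives a Lipschitz constant $O(s^{-1}\Lip h+N^3s^{-2}\|h\|_\infty)$, which proves the last claim.
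\end{proof}

\subsection{Sums of ridge functions}

Let $p=(p_1,\dots,p_k)$, where $p_j$ is a function on $K_j$ that is a polynomial on each fine cell. Put
\[
H=\sum_jp_j\circ\pi_j\quad\text{on }P,\qquad\|H\|=\int_P|H|.
\]
The individual $p_j$ are not controlled by $\|H\|$, because polynomials in different directions can cancel. We show that this is essentially the only way in which cancellation occurs.

For $J$ and $h$ as in Lemma \ref{lem:tube} we have $\int p_jh=\int H\cdot Eh$. The distance in $L^1(J)$ from $p_j$ to the polynomials is the supremum of $\int p_jh$ over such $h$ with $|h|\le1$. Hence there is a polynomial $q_{j,J}$ with
\begin{equation}\label{approx}
\ell_J\int_J|p_j-q_{j,J}|\le8\int_{P\cap\pi_j^{-1}(J)}|H|.
\end{equation}
Let $\tilde p_j$ equal $q_{j,J}$ on each cell $J$, and put $v_j=p_j-\tilde p_j$. Let $\widetilde H=\sum_j\tilde p_j\circ\pi_j$ on $P$, and $\widetilde H=0$ elsewhere. Summing \eqref{approx} over the cells gives
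\begin{equation}\label{rest}
\sum_j\sum_J\ell_J\int_J|v_j|\le8k\|H\|,\qquad\text{and so}\qquad\|\widetilde H\|\le9k\|H\|.
\end{equation}

\begin{lemma}\label{lem:var}
We have $|\widetilde H|\le\rho^{-5}\|H\|$, and the total variation of $\widetilde H$ along any line is at most $\rho^{-7}\|H\|$.
\end{lemma}

\begin{proof}
Fix $z\in P$. Let $J_j$ be the cell containing $\pi_j(z)$, and let $J_j^*$ be its union with the adjacent cells in $K_j$. Apply \eqref{approx} to both intervals. Since all chords have length at least $\kappa^2$, Lemma \ref{lem:poly}(a) gives
\[
\sup_{J_j}|q_{j,J_j}-q_{j,J_j^*}|=O(k^2\rho^{-1}\kappa^{-2})\|H\|.
\]
It remains to bound the polynomial $F=\sum_jq_{j,J_j^*}\circ\pi_j$ at $z$.

The convex set $P^*=\bigcap_j\pi_j^{-1}(J_j^*)$ contains every point of $P$ within $\rho/8$ of $z$. So it contains $z+\frac{\rho}{16N}(P-z)$. As $|P|\ge\kappa^2\rho/8$, we get $|P^*|\ge\rho^4$. By \eqref{approx}, $\int_{P^*}|F|\le9k\|H\|$. Lemma \ref{lem:poly}(a) gives $|F(z)|=O(k^5\rho^{-4})\|H\|$, and the first claim follows.

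On a line, $\widetilde H$ has $O(k/\rho)$ polynomial pieces, each made of at most $k$ monotone parts. This gives the second claim.
\end{proof}

\begin{lemma}\label{lem:key}
We have $\int_{P\setminus U}|H|\le\theta^2\|H\|$.
\end{lemma}

\begin{proof}
On a fine cell, $v_j$ is a polynomial, and the part outside the blocks has relative length at most $8\eta/(\rho\sigma)$. By Lemma \ref{lem:poly}(a), this part carries at most a proportion $\gamma$ of the integral of $|v_j|$ over the fine cell. Over the blocks we use Lemma \ref{lem:thin}. With \eqref{rest} we obtain
\[
\sum_j\int_{P\setminus U}|v_j\circ\pi_j|\le2\gamma\sum_j\sum_J\ell_J\int_J|v_j|\le16k\gamma\|H\|.
\]

To treat $\widetilde H$, we integrate along the fibers of $\pi_1$. On each segment $\Sigma$ given by Lemma \ref{lem:thin},
\[
\int_{\Sigma\setminus U}|\widetilde H|\le\gamma|\Sigma|\sup_\Sigma|\widetilde H|\le\gamma\int_\Sigma|\widetilde H|+\gamma\sigma\operatorname{Var}_\Sigma\widetilde H.
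\]
The chords that do not lie over blocks fill an area $O(N\eta/\sigma)$. By Lemma \ref{lem:var} and \eqref{rest},
\[
\int_{P\setminus U}|\widetilde H|\le\bigl(9k\gamma+\gamma\sigma\rho^{-7}+O(N\eta\sigma^{-1}\rho^{-5})\bigr)\|H\|\le10k\gamma\|H\|.
\]
Finally, $26k\gamma\le\theta^2$.
\end{proof}

\subsection{An approximate solution}

The function $f$ may already oscillate by the full amount allowed for a tile. We first replace it by a function that is much closer to a constant on each $P_a$.

\begin{lemma}\label{lem:smooth}
There is a function $f^*$ on $P$, with $|f^*-1|\le1/4$, whose oscillation on the interior of each $P_a$ is at most $\theta/8$, and such that for all $p$ as above
\[
\Bigl|\sum_j\int p_j\,dS_j(f)-\int_Pf^*H\Bigr|\le\theta^2\|H\|.
\]
\end{lemma}

\begin{proof}
Let $\varphi_\delta$ be a standard mollifier supported in the disc of radius $\delta$. Define $\bar f=1+(f-\mathbf 1_P)*\varphi_\delta$ on $P$, and $\bar f=0$ elsewhere. On $P$ we have $|\bar f-1|\le\theta$ and $\Lip\bar f\le1/\delta$. If $\Phi$ is supported in $P$ and has variation at most $V$ along every line, then $\|\Phi(\cdot+\xi)-\Phi\|_1\le2N|\xi|V$. Consequently
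\begin{equation}\label{moll}
\Bigl|\int\Phi\,(f-\bar f)\Bigr|\le2N\delta V.
\end{equation}

On each cell $J\subset K_j$, put $\bar q_J=\Pi_J(\pi_j\bar f)$ and $h_J=(\bar q_J-\pi_j\bar f)\mathbf 1_J$. Then $\Pi_Jh_J=0$. Since $|\pi_j\bar f-\ell_J|\le2\theta\ell_J$ on $J$, Lemma \ref{lem:poly}(b) gives $\|h_J\|_\infty=O(k^2\theta\ell_J)$. The function $\pi_j\bar f$ is $O(N/\delta)$-Lipschitz on $J$, and by Markov's inequality so is $h_J$. Define
\[
f^*=\bar f+\sum_j\sum_{J\subset K_j}Eh_J.
\]
By Lemma \ref{lem:tube}, $|f^*-1|=O(k^3\theta)\le1/4$, and $\pi_jf^*=\bar q_J$ on each cell. Each $P_a$ lies over a single cell in every direction, so $f^*$ is $\delta^{-2}$-Lipschitz on its interior. Its oscillation there is at most $2N\sigma\delta^{-2}\le\theta/8$.

The quantity to be estimated equals
\[
\sum_j\sum_J\int_J(\tilde p_j+v_j)\,(w_J\,d\mu_j-\bar q_J\,dy).
\]
By the definitions of $w_J$ and $\bar q_J$, the terms with $\tilde p_j$ add up to exactly $\int\widetilde H(f-\bar f)$. By \eqref{moll} and Lemma \ref{lem:var}, this has size at most $2N\delta\rho^{-7}\|H\|\le\gamma\|H\|$.

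On a fine cell $J'\subset J$, the function $v_j$ is a polynomial, so we may replace $w_J\mu_j$ by $\Pi_{J'}(w_J\mu_j)$. Lemma \ref{lem:poly}(c), applied to $J'$ and to $J$, together with \eqref{weight}, gives
\[
\sup_{J'}|\Pi_{J'}(w_J\mu_j)-\Pi_J(\pi_jf)|=O\bigl(k^3\eta/(\rho\sigma)\bigr)\,\ell_J.
\]
Next apply \eqref{moll} to $\Phi=\mathbf 1_P\cdot(r\mathbf 1_J)\circ\pi_j$, where $r$ is a polynomial, with $V=O(k)\sup_J|r|$. Lemma \ref{lem:poly}(b) gives
\[
\sup_J|\Pi_J(\pi_jf)-\bar q_J|=O(k^3N\delta/\rho).
\]
As $\ell_J\ge\kappa^2$, these two errors add up to at most $\gamma\ell_J$. By \eqref{rest}, the terms with $v_j$ contribute at most $8k\gamma\|H\|$. The total is less than or equal to $\theta^2\|H\|$.
\end{proof}

\subsection{Conclusion of the proof}

Consider the linear functional
\[
\Lambda(p)=\sum_j\int p_j\,dS_j(f)-\int_Uf^*H.
\]
Lemmas \ref{lem:key} and \ref{lem:smooth} give
\[
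|\Lambda(p)|\le3\theta^2\|H\|\le\frac\theta4\int_U|H|.
\]
In particular $\Lambda(p)$ depends only on $H|_U$. By the Hahn--Banach theorem there is a measurable function $e$ on $U$, with $|e|\le\theta/4$, such that $\Lambda(p)=\int_UeH$ for all $p$. Put $g=(f^*+e)\mathbf 1_U$ and $g_a=g\mathbf 1_{P_a}$.

Almost everywhere on $P_a$, the function $g_a$ is within $3\theta/8$ of a constant that is at least $3/4$. After a change on a null set, it is a tile of scale $\sigma$.

Taking $p$ supported on one fine cell $J'\subset K_j$, we see that $\pi_jg$ and $S_j(f)$ have the same moments of order less than $k$ on $J'$. Neither has mass on $J'\setminus J''$, so they have the same moments on $J''$. By the definition of shadows, $\sum_aS_j(g_a)$ has these moments on $J''$ too. On $J''$, both $S_j(f)$ and $\sum_aS_j(g_a)$ are polynomial multiples of $\mu_j$. By Lemma \ref{lem:poly}(c), such a multiple is determined by its moments, so the two measures agree on $J''$. The intervals $J''$ carry both measures, and the proposition follows. \qed

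\begin{thebibliography}{99}

\bibitem{BFS} R. Broderick, L. Fishman and D. Simmons, \emph{Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more}, Acta Arith. 188 (2019); arXiv:1703.09015.

\bibitem{Car1} M. Carnovale, \emph{A relative Roth theorem in dense subsets of sparse pseudorandom fractals}, 2015.

\bibitem{Car2} M. Carnovale, \emph{Long progressions in sets of fractional dimension}, arXiv:1308.2919.

\bibitem{Cha} J. Chaika, \emph{Arithmetic progressions in middle $N$th Cantor sets}, arXiv:1703.08998.

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. 25 (2015).

\bibitem{GT} B. Green and T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. 167 (2008).

\bibitem{Kel} T. Keleti, \emph{A 1-dimensional subset of the reals that intersects each of its translates in at most a single point}, Real Anal. Exchange 24 (1998/99).

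\bibitem{LP} I. {\L}aba and M. Pramanik, \emph{Arithmetic progressions in sets of fractional dimension}, Geom. Funct. Anal. 19 (2009); arXiv:0712.3882.

\bibitem{Nat} F. Natterer, \emph{The Mathematics of Computerized Tomography}, Teubner and Wiley, 1986.

\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

\bibitem{Pin} A. Pinkus, \emph{Ridge Functions}, Cambridge University Press, 2015.

\bibitem{STY} S. Sandberg-Clark, K. Taylor and A. Yavicoli, \emph{Arithmetic-progression gap sets in Cantor sets}, arXiv:2608.14998.

\bibitem{Shm} P. Shmerkin, \emph{Salem sets with no arithmetic progressions}, Int. Math. Res. Not. (2017).

\bibitem{SS} P. Shmerkin and V. Suomala, \emph{Patterns in random fractals}, Amer. J. Math. 142 (2020); arXiv:1703.09553.

\bibitem{Str} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965).

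\bibitem{Sze} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975).

\bibitem{Var} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959).

\bibitem{Yav} A. Yavicoli, \emph{Patterns in thick compact sets}, Israel J. Math. 244 (2021); arXiv:1910.10057.

\end{thebibliography}

\end{document}
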